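\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\unit}{\mathbf{e}}

\title{Monotonicity of the expected $f$-vector\\ of random polytopes in a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The convex hull of $n$ independent uniform points in a $d$-dimensional simplex is considered. It is shown that its expected number of $k$-dimensional faces increases strictly with $n$, for all $d\geq 2$, all $0\le k\le d-1$ and all $n\geq d+1$. Each increment is at least $c_d(\ln n)^{d-2}/n$, and this order is optimal. For the facets, monotonicity and an exact formula for the increments are obtained for all bases of symmetric cones, such as the sets of density matrices.
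\end{abstract}

\tableofcontents

\section{Introduction}

Let $P_n$ be the convex hull of $n$ independent points distributed uniformly in a $d$-dimensional convex body $K$, and let $f_k(P_n)$ be its number of $k$-dimensional faces. The growth of $\EE f_k(P_n)$ as $n\to\infty$ is well understood. It is of order $n^{(d-1)/(d+1)}$ when $K$ is smooth and of order $(\ln n)^{d-1}$ when $K$ is a polytope \cite{Barany,BaranyBuchta,Reitzner}.

Much less is known about the effect of a single additional point. The new point creates faces but also destroys some, so it is not clear that
\begin{equation}\label{e:question}
 \EE f_k(P_{n+1})\geq \EE f_k(P_n).
\end{equation}
This monotonicity problem goes back to Vu \cite{Vu} and was studied by Devillers, Glisse, Goaoc, Moroz and Reitzner \cite{DGGMR}, who solved it in the plane. It has recently been solved in dimension three \cite{Aiger}, and for $k=0$ in every dimension \cite{Vertices}. The case $k\geq1$, $d\geq4$ is stated as an open question in \cite[Section 8.1]{Vertices}. To our knowledge, in this case \eqref{e:question} was known to hold for all $n$ only when $K$ is an ellipsoid \cite{BeermannReitzner,KTZ}.

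We address two problems. The first is the \textbf{monotonicity of the whole expected $f$-vector when $K$ is a simplex}. Here \eqref{e:question} holds with little room to spare, since the simplex has the smallest possible order of growth. We settle this case in every dimension.

The second is to find an \textbf{exact expression for the increments of the expected number of facets} which shows their sign. We obtain one for a class of bodies containing both the simplices and the ellipsoids. For an arbitrary convex body \eqref{e:question} remains open.

Let us describe the method. The expected number of facets is an integral over hyperplanes. The integrand contains the mean volume of a random simplex in the section of $K$ by the hyperplane. For a ball this factor is explicit. For a simplex it depends on the shape of the section, and the shape changes when the hyperplane is translated. We therefore move hyperplanes along other curves, on which the sections and their measures stay linearly equivalent. The unknown factor is constant on each curve. What remains is a one-dimensional integral, which is controlled by an inequality for log-concave densities. Faces of lower dimension are then counted by giving suitable weights to the facets.

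Throughout, $c$ denotes a positive constant which does not depend on $n$ and may change from line to line. Sections \ref{s:simplex} and \ref{s:symmetric} contain the results on the two problems. Section \ref{s:related} compares them with earlier work, and Section \ref{s:proofs} contains the proofs.

\section{Expected number of faces in a simplex}\label{s:simplex}

\begin{theorem}\label{thm:simplex}
Let $K$ be a simplex of dimension $d\geq2$. There is a constant $c_d>0$ such that, for all $k\in\{0,\ldots,d-1\}$ and all $n\geq d+1$,
\[
 \EE f_k(P_{n+1})-\EE f_k(P_n)\geq c_d\,\frac{(\ln n)^{d-2}}{n}.
\]
In particular, every entry of the expected $f$-vector is strictly increasing in $n$.
\end{theorem}

\begin{rem}
Since $\EE f_k(P_n)$ is of order $(\ln n)^{d-1}$, the right hand side cannot be replaced by a sequence of larger order.
\end{rem}

\section{Increments of the expected number of facets}\label{s:symmetric}

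A closed convex cone $C\subset\RR^{d+1}$ is \emph{symmetric} if it is self-dual and its linear automorphisms act transitively on its interior. A \emph{base} of $C$ is a set
\[
 K=\{x\in C:\langle \unit,x\rangle=1\},\qquad \unit\in\operatorname{int}C .
\]
All bases of a symmetric cone are affinely equivalent. The orthant gives the simplex and the Lorentz cone gives the ball. The cones of real or complex positive semidefinite matrices give the sets of density matrices. Products of cones give joins of these bodies, and in particular pyramids over them.

Let $X,X_1,X_2,\ldots$ be independent random vectors with density proportional to $e^{-\langle\unit,x\rangle}$ on $C$. The points $X_i/\langle\unit,X_i\rangle$ are uniform in $K$, and we use them to construct $P_n$. Each facet $F$ of $P_n$ spans a linear hyperplane of $\RR^{d+1}$. We denote by $u_F$ its unit normal for which $\langle u_F,X_i\rangle\leq0$ for all $i\leq n$.

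For a real random variable $h$ with a log-concave density and $0<\PP(h>0)<1$, set
\begin{equation}\label{e:moments}
 v=\PP(h>0),\qquad
 m_\pm=\EE\bigl[\,|h|\bigm|\pm h>0\bigr],\qquad
 q_\pm=\EE\bigl[h^2\bigm|\pm h>0\bigr],\qquad
 \Delta=m_++m_-,
\end{equation}
and
\begin{equation}\label{e:gamma}
 \gamma=(d-3)\frac{m_+}{\Delta}+2(1-v)+\frac{q_+-q_-}{\Delta^2}.
\end{equation}
When $h=\langle u,X\rangle$ we write $v(u)$ and $\gamma(u)$. Both depend only on the direction of $u$.

\begin{theorem}\label{thm:symmetric}
Let $d\geq3$ and let $K$ be a base of a symmetric cone in $\RR^{d+1}$. Then, for all $n\geq d+1$,
\[
 \EE f_{d-1}(P_{n+1})-\EE f_{d-1}(P_n)
 =\frac{1}{n-d+1}\,\EE\sum_{F\text{ facet of }P_n}\gamma(u_F),
\]
and almost surely every term of the sum is positive. In particular, $\EE f_{d-1}(P_n)$ is strictly increasing in $n$.
\end{theorem}

\section{Related results from the literature}\label{s:related}

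\subsection{Rotation invariant distributions}

Beermann and Reitzner \cite{BeermannReitzner} proved that the expected number of facets increases for Gaussian points and for uniform points in a ball. Bonnet, Grote, Temesvari, Th\"ale, Turchi and Wespi \cite{BGTTTW} extended this to beta and beta-prime distributions. Both papers use a Blaschke--Petkantschin formula to reduce the problem to a concavity property in one variable. We follow the same plan. In their setting the reduction comes from the fact that parallel sections are similar, and in ours it comes from the curves constructed in Section \ref{s:curves}. Monotonicity of the whole expected $f$-vector was proved by other methods for Gaussian polytopes in \cite{KT} and for beta and beta-prime polytopes in \cite{KTZ}.

\subsection{Vertices and low dimensions}

For a triangle, Buchta's formula for the expected area \cite{Buchta} and Efron's identity \cite{Efron} give
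\begin{equation}\label{e:triangle}
 \EE f_0(P_n)=\EE f_1(P_n)=2\sum_{i=1}^{n-1}\frac1i ,
\end{equation}
which proves Theorem \ref{thm:simplex} for $d=2$. An exact formula for the tetrahedron is due to Buchta and Reitzner \cite{BuchtaReitzner}.

The main theorem of \cite{Vertices} states that $\EE f_0(P_n)$ is strictly increasing for every convex body of dimension at least two. As observed there, for $d\in\{4,5\}$ the Dehn--Sommerville relations express each face number as a constant plus a nonnegative combination of $f_0$ and $f_{d-1}$. Together with Theorem \ref{thm:symmetric} this gives the following.

\begin{corollary}
If $d\in\{4,5\}$ and $K$ is a base of a symmetric cone in $\RR^{d+1}$, then $\EE f_k(P_n)$ is strictly increasing in $n\geq d+1$ for all $k\in\{0,\ldots,d-1\}$.
\end{corollary}

The proofs of Theorems \ref{thm:simplex} and \ref{thm:symmetric} do not use \cite{Aiger} or \cite{Vertices}.

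\section{Proofs}\label{s:proofs}

From now on $d\geq3$ and $n\geq d+1$. Almost surely any $d+1$ of the vectors $X_i$ are linearly independent, so that $P_n$ is simplicial. We identify a face with the set of indices of its vertices.

A \emph{weight} is a measurable function $\varphi(x_1,\ldots,x_d;u)\geq0$, defined for linearly independent $x_1,\ldots,x_d\in C$ and a nonzero vector $u$ orthogonal to them, which is symmetric in the $x_i$ and depends on $u$ only through its direction. Put
\[
 S_n(\varphi)=\EE\sum_{F\text{ facet of }P_n}\varphi\bigl((X_i)_{i\in F};u_F\bigr).
\]
Given $X_1,\ldots,X_d$ and one of their two unit normals $u$, these vectors span a facet with normal $u$ with probability $(1-v(u))^{n-d}$. Hence the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SchneiderWeil} yields
\begin{equation}\label{e:BP}
 S_n(\varphi)=c\binom nd\int_{\mathbb S^d}(1-v(u))^{n-d}\,W(u)\dint u,
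\end{equation}
where $c$ depends neither on $n$ nor on $\varphi$, and
\[
 W(u)=\int_{(C\cap u^\perp)^d}\varphi(x_1,\ldots,x_d;u)\,[x_1,\ldots,x_d]\,
 e^{-\langle\unit,x_1+\cdots+x_d\rangle}\dint x_1\cdots\dint x_d .
\]
Here $[x_1,\ldots,x_d]$ is the $d$-volume of the parallelepiped spanned by the $x_i$. Only those $u$ for which $u^\perp$ meets the interior of $C$ contribute. For these, $0<v(u)<1$, and $\langle u,X\rangle$ has a log-concave density by Pr\'ekopa's theorem.

We begin with the inequality responsible for the sign of the increments.

\begin{lemma}\label{lem:logconcave}
Let $h$ have a log-concave density and assume that $0<v<1$. With the notation \eqref{e:moments},
\[
 2(1-v)\Delta^2+q_+-q_->0 .
\]
Consequently $\gamma>0$ whenever $d\geq3$.
\end{lemma}

\begin{proof}
By scaling we may assume that $m_-=1$. Let $f$ be the density of $h$, and let $G(x)=\PP(-h>x\mid h<0)$ for $x\geq0$. The function $G$ is log-concave, with $G(0)=1$ and $\int_0^\infty G=1$. Thus $G(x+y)\leq G(x)G(y)$, and integrating over $x,y>0$ gives
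\[
 q_-\leq2 .
\]
Log-concavity also gives $G(x)\leq\exp(-xf(0)/(1-v))$. Integrating this bound, we get $f(0)\leq1-v$.

Let $\kappa$ be the right derivative of $\ln f$ at $0$. The function $x\mapsto f(-x)e^{\kappa x}$ is nonincreasing on $[0,\infty)$. If $\kappa>0$, the conditional law of $-h$ given $h<0$ is therefore stochastically smaller than the exponential law with rate $\kappa$, so that $1=m_-\leq1/\kappa$. In all cases $\kappa\leq1$, and hence
\[
 f(x)\leq(1-v)e^x,\qquad x>0 .
\]

Set $a=-\ln(1-v)$. By the last bound, the conditional density of $h$ given $h>0$ is at most $e^x/(e^a-1)$. This conditional law therefore stochastically dominates the probability law with density $e^x/(e^a-1)$ on $[0,a]$. Computing the first two moments of the latter, we find
\[
 m_+\geq\frac av-1,\qquad q_+\geq\frac{a^2-2a}{v}+2 .
\]
In particular $\Delta\geq a/v$, and
\[
 2(1-v)\Delta^2+q_+-q_-\geq\frac{2(1-v)a^2}{v^2}+\frac{a^2-2a}{v}
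 =\frac{a}{v^2}\bigl((2-v)a-2v\bigr).
\]
This is positive because $a=2\operatorname{artanh}\frac{v}{2-v}>\frac{2v}{2-v}$.
\end{proof}

\subsection{Curves of hyperplanes with equivalent sections}\label{s:curves}

In this subsection and the next, $C=[0,\infty)^{d+1}$ and $\unit=(1,\ldots,1)$. Thus $K$ is a simplex, and the coordinates of $X$ are independent standard exponential variables. We call a weight \emph{invariant} if
\[
 \varphi(Tx_1,\ldots,Tx_d;T^{-1}u)=\varphi(x_1,\ldots,x_d;u)
\]
for every diagonal matrix $T$ with positive diagonal entries.

We write a vector $u$ without zero coordinates as
\[
 u_i=\ee_i/t_i,\qquad \ee\in\{-1,1\}^{d+1},\quad t\in(0,\infty)^{d+1}.
\]
Only sign vectors $\ee$ containing both signs contribute to \eqref{e:BP}. For such an $\ee$, let $\ell_\ee(t)=t_i+t_j$, where $i$ and $j$ are the first indices with $\ee_i=1$ and $\ee_j=-1$. Define $D(t)=t_1\cdots t_{d+1}$ and
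\begin{equation}\label{e:Z}
 Z_\ee(t)=\int_{(C\cap\ee^\perp)^d}\varphi(y_1,\ldots,y_d;\ee)\,[y_1,\ldots,y_d]\,
 e^{-\langle t,y_1+\cdots+y_d\rangle}\dint y_1\cdots\dint y_d .
\end{equation}

\begin{lemma}\label{lem:coordinates}
Let $\varphi$ be a bounded invariant weight and let $g\geq0$ be a measurable function of the direction of $u$. Then
\begin{equation}\label{e:coordinates}
 S_n(\varphi g)=c\binom nd\sum_\ee\int_{(0,\infty)^{d+1}}
 g(u)\,(1-v(u))^{n-d}D(t)^{d-1}\,Z_\ee(t)\,\mathbf 1\{1\leq\ell_\ee(t)\leq3\}\dint t ,
\end{equation}
where $c$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $T=\operatorname{diag}(t)$. Then $TC=C$, $T\unit=t$ and $Tu=\ee$. Hence $T$ maps $C\cap\ee^\perp$ onto $C\cap u^\perp$, and it multiplies $d$-dimensional volumes in $\ee^\perp$ by $D(t)\|u\|/\|\ee\|$. Substitute $x_i=Ty_i$ in the definition of $W$. This factor appears once for each of the $d$ variables and once for the parallelepiped. Since $\varphi$ is invariant,
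\begin{equation}\label{e:W}
 W(u)=\left(\frac{D(t)\|u\|}{\|\ee\|}\right)^{d+1}Z_\ee(t).
\end{equation}

When $u$ is multiplied by $r>0$, the quantity $\ell_\ee(t)$ is divided by $r$. By polar coordinates, every function $H\geq0$ of the direction of $u$ therefore satisfies
\begin{equation}\label{e:polar}
 \int_{\mathbb S^d}H(u)\,\mathbf 1\{\operatorname{sign}u=\ee\}\dint u
 =\frac1{\ln3}\int_{\RR^{d+1}}\frac{H(u)}{\|u\|^{d+1}}\,
 \mathbf 1\{\operatorname{sign}u=\ee,\ 1\leq\ell_\ee(t)\leq3\}\dint u .
\end{equation}
Apply this to $H=g(1-v)^{n-d}W$. By \eqref{e:W} the powers of $\|u\|$ cancel. Since $\mathrm du=D(t)^{-2}\dint t$, the claim follows from \eqref{e:BP}.
\end{proof}

We do not need to evaluate $Z_\ee$. It is enough to notice that the vectors $y_i$ in \eqref{e:Z} are orthogonal to $\ee$. Together with the definition of $\ell_\ee$, this gives
\begin{equation}\label{e:constant}
 Z_\ee(t+s\ee)=Z_\ee(t)\qquad\text{and}\qquad\ell_\ee(t+s\ee)=\ell_\ee(t).
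\end{equation}
In terms of the normal vector, these lines are the curves $s\mapsto(u_i/(1+su_i))_i$.

\begin{lemma}\label{lem:increment}
For every bounded invariant weight $\varphi$,
\[
 S_{n+1}(\varphi)-S_n(\varphi)=\frac{S_n(\varphi\gamma)}{n-d+1}.
\]
\end{lemma}

\begin{proof}
Fix $\ee$ and a line $t(s)=t^0+s\ee$ meeting the open orthant. Since $\ee$ contains both signs, it does so for $s$ in a bounded interval $(s_0,s_1)$. We regard $u$, $D$ and the quantities \eqref{e:moments} and \eqref{e:gamma} for $h=\langle u,X\rangle$ as functions of $s$, and we put
\[
 I_n=\binom nd\int_{s_0}^{s_1}(1-v)^{n-d}D^{d-1}\dint s<\infty .
\]
By \eqref{e:coordinates}, \eqref{e:constant} and Tonelli's theorem, it suffices to prove that
\begin{equation}\label{e:line}
 I_{n+1}=I_n+\frac1{n-d+1}\binom nd\int_{s_0}^{s_1}\gamma\,(1-v)^{n-d}D^{d-1}\dint s .
\end{equation}

\textbf{Step 1: Derivatives along the line.}
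With $T=\operatorname{diag}(t(s))$ we have $h=\langle\ee,Y\rangle$, where $Y=T^{-1}X$ has density $De^{-\langle t^0,y\rangle-s\langle\ee,y\rangle}$ on $C$. Define
\[
 L_\pm(s)=\int_{C\cap\{\pm\langle\ee,y\rangle>0\}}e^{-\langle t^0,y\rangle-s\langle\ee,y\rangle}\dint y ,
\]
so that $v=DL_+$ and $1-v=DL_-$. Differentiating under the integral sign gives
\[
 (\ln L_+)'=-m_+,\qquad(\ln L_-)'=m_-,\qquad m_+'=m_+^2-q_+,\qquad m_-'=q_--m_-^2 .
\]
Since $v/(1-v)=L_+/L_-$, it follows that
\[
 v'=-v(1-v)\Delta<0 .
\]
The function $D$ tends to $0$ at both ends of the interval, while $L_+$ decreases and $L_-$ increases. Hence $v$ decreases from $1$ to $0$.

Let $R=1/(|v'|L_+^{d-1})$. The formulas above give
\begin{align*}
 (\ln R)'&=(d-1)m_++(1-2v)\Delta+\frac{q_+-q_-}{\Delta}-(m_+-m_-)\\
 &=(d-3)m_++2(1-v)\Delta+\frac{q_+-q_-}{\Delta}=\gamma\Delta .
\end{align*}
By Lemma \ref{lem:logconcave}, $R$ is increasing in $s$. It is therefore decreasing as a function of $v$.

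\textbf{Step 2: Integration by parts.}
Using $D=v/L_+$ and taking $v$ as the variable, we get
\[
 I_n=\binom nd\int_0^1v^{d-1}(1-v)^{n-d}R\dint v .
\]
Put $B(v)=\frac1{n-d+1}\binom nd v^d(1-v)^{n-d+1}$. A direct computation shows that
\[
 \frac{\mathrm dB}{\mathrm dv}=\binom{n+1}dv^{d-1}(1-v)^{n+1-d}-\binom ndv^{d-1}(1-v)^{n-d}.
\]
The product $BR$ tends to $0$ as $v\to1$, because $R$ is positive and decreasing. It also tends to $0$ as $v\to0$, because $v^dR(v)\leq d\int_0^vw^{d-1}R(w)\dint w$ and $I_n$ is finite. Integrating by parts and returning to the variable $s$, we obtain
\[
 I_{n+1}-I_n=\int_{s_0}^{s_1}B(v)\,R\,\gamma\Delta\dint s .
\]
Since $R\Delta=D^{d-1}/(v^d(1-v))$, this is \eqref{e:line}.
\end{proof}

\subsection{The simplex: Proof of Theorem \ref{thm:simplex}}

We now count the faces of every dimension by means of invariant weights. Let $X_i'\in\RR^{d-1}$ be obtained from $X_i$ by deleting its first two coordinates. After normalization these vectors are independent uniform points in a simplex of dimension $d-2$. Denote the convex hull of the first $n$ of them by $P_n'$. We count only proper faces, so that $f_k(P_n')=0$ for $k\geq d-2$.

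Let $b_1,b_2$ be the first two standard basis vectors. If $x_1,\ldots,x_d$ form a basis of $u^\perp$, there are unique numbers $\lambda_i$ with
\begin{equation}\label{e:expansion}
 u_1b_2-u_2b_1=\lambda_1x_1+\cdots+\lambda_dx_d .
\end{equation}
Let $N$ be the number of positive $\lambda_i$, and define
\[
 \varphi_k(x_1,\ldots,x_d;u)=\binom{N}{d-1-k}.
\]
Replacing $x_i$ by $Tx_i$ and $u$ by $T^{-1}u$, with $T=\operatorname{diag}(t)$, divides each $\lambda_i$ by $t_1t_2$. Hence $\varphi_k$ is a bounded invariant weight.

The next lemma adapts the classical count of faces by a line shelling \cite{BruggesserMani,McMullen}. The line used here does not meet the polytope, which accounts for the term $f_k(P_n')$.

\begin{lemma}\label{lem:faces}
For $k\in\{0,\ldots,d-1\}$,
\[
 \EE f_k(P_n)=\EE f_k(P_n')+S_n(\varphi_k).
\]
\end{lemma}

\begin{proof}
Write $\pi w=(w_1,w_2)$. Almost surely any $d-1$ of the vectors $X_i'$ are linearly independent. On this event every facet $F$ satisfies $\pi u_F\neq0$. Moreover, all its coefficients $\lambda_i$, $i\in F$, in \eqref{e:expansion} are nonzero, since they form a nontrivial linear relation among the $d$ vectors $X_i'$, $i\in F$.

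For a set $I$ of $k+1$ indices, consider the pointed polyhedral cone
\[
 \mathcal N(I)=\bigl\{w:\langle w,X_i\rangle=0\text{ for }i\in I,\ \langle w,X_i\rangle\leq0\text{ for all }i\leq n\bigr\}.
\]
The set $I$ is a face of $P_n$ exactly when $\mathcal N(I)\neq\{0\}$. In that case the extreme rays of $\mathcal N(I)$ are spanned by the normals $u_F$ of the facets $F\supset I$. The set $I$ is a proper face of $P_n'$ exactly when $\mathcal N(I)$ contains a nonzero vector $w$ with $\pi w=0$.

We say that a facet $F\supset I$ \emph{selects} $I$ if $\lambda_i>0$ for all $i\in F\setminus I$. The number of $k$-faces selected by $F$ is its weight $\varphi_k$. For $w\in\mathcal N(I)$, equation \eqref{e:expansion} gives
\begin{equation}\label{e:det}
 \det(\pi u_F,\pi w)=\sum_{i\in F\setminus I}\lambda_i\langle w,X_i\rangle .
\end{equation}
If $F$ selects $I$, then \eqref{e:det} is nonpositive on $\mathcal N(I)$ and vanishes only on the ray of $u_F$. Conversely, suppose that \eqref{e:det} is nonpositive on $\mathcal N(I)$, and let $i\in F\setminus I$. Taking for $w$ the normal of the other facet containing $F\setminus\{i\}$, we get $\lambda_i\geq0$, and so $\lambda_i>0$. Thus $F$ selects $I$.

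If $I$ is a proper face of $P_n'$, then \eqref{e:det} vanishes at a nonzero $w$ with $\pi w=0$. Such a $w$ is not on the ray of $u_F$, so no facet selects $I$.

Now let $I$ be any other $k$-face of $P_n$. Then $\pi$ vanishes on $\mathcal N(I)$ only at the origin, so $\pi\mathcal N(I)$ is a nonzero pointed cone in the plane. Its last ray in counterclockwise order is the image of an extreme ray of $\mathcal N(I)$, and the corresponding facet selects $I$. If two facets $F$ and $\tilde F$ both select $I$, then $\det(\pi u_F,\pi u_{\tilde F})$ is both nonpositive and nonnegative, which forces $F=\tilde F$. Hence $I$ is selected exactly once. Counting the selected faces and taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
For $k\in\{0,\ldots,d-1\}$ and all $n\geq d+1$, we have $S_n(\varphi_k\gamma)\geq c\,(\ln n)^{d-2}$.
\end{lemma}

\begin{proof}
Since $\gamma>0$, we may keep in \eqref{e:coordinates} only the term $\ee=(-1,\ldots,-1,1)$. For $u=\ee$ the left hand side of \eqref{e:expansion} is $b_1-b_2$.

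We first check that $Z_\ee>0$. Choose $y_d$ in the relative interior of $C\cap\ee^\perp$, so long that $z=y_d+b_1-b_2$ lies there too. The vectors $z$ and $y_d$ are linearly independent. Take a $(d-1)$-dimensional subspace of $\ee^\perp$ containing $z$ but not $y_d$. It has a basis $y_1,\ldots,y_{d-1}$ with sum $z$ whose vectors are as close to $z/(d-1)$ as we wish. Then
\[
 b_1-b_2=y_1+\cdots+y_{d-1}-y_d .
\]
Thus $N=d-1$, and so $\varphi_k\geq1$, on a nonempty open set of tuples in \eqref{e:Z}. Hence $Z_\ee>0$, and $S_n(\varphi_k\gamma)>0$ for every $n$. It remains to treat large $n$.

Put $p=t_1\cdots t_d$ and restrict the integral to the region where
\[
 1\leq t_{d+1}\leq2,\qquad n^{-1/(2d)}\leq t_3,\ldots,t_d\leq1,\qquad
 t_1\leq t_2\leq2t_1,\qquad\frac1{2n}\leq p\leq\frac1n .
\]
There $t_1,t_2\leq2n^{-1/4}=o(n^{-1/(2d)})$. In particular $1\leq\ell_\ee(t)\leq3$ and $Z_\ee(t)\geq Z_\ee(2,\ldots,2)>0$.

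We have $h=Y_{d+1}-Y_1-\cdots-Y_d$, where the $Y_i$ are independent exponential variables with means $\alpha_i=1/t_i$. Therefore
\[
 v=\prod_{i=1}^d\frac{t_i}{t_i+t_{d+1}}\leq\frac1n ,
\]
and $(1-v)^{n-d}\geq c$. The means $\alpha_1$ and $\alpha_2$ are within a factor $2$ of each other, and all the other means are $o(\alpha_1)$. Uniformly on the region, it follows that
\begin{align*}
 m_-&\geq-\EE h=(1+o(1))(\alpha_1+\alpha_2),\\
 q_-&\leq\frac{\EE h^2}{1-v}=(1+o(1))\bigl((\alpha_1+\alpha_2)^2+\alpha_1^2+\alpha_2^2\bigr)
 \leq\Bigl(\frac{14}9+o(1)\Bigr)(\alpha_1+\alpha_2)^2 .
\end{align*}
By \eqref{e:gamma}, we get $\gamma\geq2(1-v)-q_-/m_-^2\geq4/9-o(1)$.

Finally, on the region,
\[
 D(t)^{d-1}\dint t\geq(2n)^{-d}\,\frac{\mathrm dt_1}{t_1}\cdots\frac{\mathrm dt_d}{t_d}\dint t_{d+1}.
\]
For fixed $t_3,\ldots,t_d$, the pair $(\ln t_1,\ln t_2)$ ranges over a parallelogram of area $(\ln2)^2/2$. Each of $\ln t_3,\ldots,\ln t_d$ ranges over an interval of length $(\ln n)/(2d)$. Since $\binom nd\geq cn^d$, the bound follows from \eqref{e:coordinates}.
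\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
We use induction on $d$. The case $d=2$ is \eqref{e:triangle}. Let $d\geq3$. The sequence $\EE f_k(P_n')$, $n\ge d+1$, is nondecreasing: it is constant if $d=3$ or $k\geq d-2$, and otherwise the induction hypothesis applies in dimension $d-2$. Lemmas \ref{lem:faces}, \ref{lem:increment} and \ref{lem:lower} now give
\[
 \EE f_k(P_{n+1})-\EE f_k(P_n)\geq S_{n+1}(\varphi_k)-S_n(\varphi_k)
 =\frac{S_n(\varphi_k\gamma)}{n-d+1}\geq c_d\,\frac{(\ln n)^{d-2}}n .\qedhere
\]
\end{proof}

\subsection{Symmetric cones: Proof of Theorem \ref{thm:symmetric}}

We use the following facts from \cite[Chapters III and VI]{FarautKoranyi}. A symmetric cone $C$ is the cone of squares of a Euclidean Jordan algebra. A linear change of variables affects neither the face numbers nor the values $\gamma(u_F)$. We may therefore take the trace form as the inner product and the identity element as $\unit$.

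Fix a Jordan frame $a_1,\ldots,a_r$, so that $\unit=\sum a_i$. For $i\neq j$, let $\beta_{ij}$ be the dimension of the Peirce space of the pair $(a_i,a_j)$. It is zero when $a_i$ and $a_j$ belong to different simple summands.

\begin{enumerate}
\item[(i)] The identity component of the automorphism group of the algebra acts by isometries which preserve $C$ and $\unit$. It maps every vector to one of the form $\sum u_ia_i$. If $H\geq0$ is invariant under this group, then
\[
 \int_{\RR^{d+1}}H(u)\dint u
 =c\int_{\RR^r}H\Bigl(\sum_iu_ia_i\Bigr)\prod_{i<j}|u_i-u_j|^{\beta_{ij}}\dint u_1\cdots\dint u_r .
\]
This is \cite[Theorem VI.2.3]{FarautKoranyi}, applied to each simple summand.
\item[(ii)] Let $t=\sum t_ia_i$ with all $t_i>0$. The quadratic representation $T$ of $t^{1/2}$ is a self-adjoint map with $TC=C$ and $Ta_i=t_ia_i$. Its determinant is
\[
 D(t)=\prod_it_i\prod_{i<j}(t_it_j)^{\beta_{ij}/2}.
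\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Take $\varphi=1$, so that $S_n(\varphi)=\EE f_{d-1}(P_n)$, and let $g$ be either $1$ or $\gamma$. The function $H=g(1-v)^{n-d}W$ depends only on the direction of $u$ and is invariant under the group in (i). Apply (i) to $H(u)\|u\|^{-d-1}\mathbf 1\{1\leq\|u\|\leq3\}$. This expresses the integral in \eqref{e:BP} as a constant times the integral of $H$ over $\{1\leq\|u\|\leq3\}\subset\RR^r$ against the measure
\[
 \|u\|^{-d-1}\prod_{i<j}|u_i-u_j|^{\beta_{ij}}\dint u_1\cdots\dint u_r .
\]
This measure is invariant under dilations, because $r+\sum_{i<j}\beta_{ij}=d+1$. Write $u_i=\ee_i/t_i$ as before, and identify $\ee$ and $t$ with $\sum\ee_ia_i$ and $\sum t_ia_i$. Since $C$ is self-dual, only sign vectors containing both signs contribute. As in \eqref{e:polar}, the condition $1\leq\|u\|\leq3$ may be replaced by $1\leq\ell_\ee(t)\leq3$.

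By (ii) we have $TC=C$, $T\unit=t$ and $Tu=\ee$. Hence \eqref{e:W} holds, with $Z_\ee$ defined by \eqref{e:Z}. Moreover,
\[
 \prod_{i<j}|u_i-u_j|^{\beta_{ij}}\dint u_1\cdots\dint u_r=D(t)^{-2}\,V_\ee(t)\dint t,
 \qquad\text{where }V_\ee(t)=\prod_{i<j}|\ee_it_i-\ee_jt_j|^{\beta_{ij}} .
\]
Thus \eqref{e:coordinates} holds with the integral taken over $(0,\infty)^r$ and with $Z_\ee V_\ee$ in place of $Z_\ee$. Replacing $t$ by $t+s\ee$ adds $s$ to every $\ee_it_i$. So $V_\ee$ is constant on these lines, as are $Z_\ee$ and $\ell_\ee$.

It remains to verify \eqref{e:line}. Its proof used only that $T^{-1}X$ has density $De^{-\langle t,y\rangle}$ on $C$, that $D$ is continuous and vanishes at both ends of the interval, and Lemma \ref{lem:logconcave}. The first two properties follow from (ii), once Lebesgue measure is normalized so that $\int_Ce^{-\langle\unit,x\rangle}\dint x=1$. Integrating \eqref{e:line} over all lines gives
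\[
 S_{n+1}(1)-S_n(1)=\frac{S_n(\gamma)}{n-d+1},
\]
and $\gamma>0$ by Lemma \ref{lem:logconcave}.
\end{proof}

\end{document}
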